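\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Log}{Log}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\title{On periodicity and quality of multidimensional continued fractions of algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an arbitrary multidimensional continued fraction algorithm
that has no memory and uses non-negative unimodular matrices, and apply
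it to a basis of a real number field. We show that if it finds a positive
proportion of the best approximations, then the expansion is eventually
periodic and the field is quadratic or complex cubic. For all other
fields, every such algorithm therefore misses almost all best
approximations of every basis. For the Jacobi--Perron algorithm we obtain
a power saving, and we show that the expansion of a cubic vector is
eventually periodic if and only if the ratio of the two conjugates of its
complete quotients does not tend to~$1$.
\end{abstract}

{\footnotesize{\em Keywords}: cubic irrationals, multidimensional
continued fractions, Jacobi--Perron algorithm, Hermite's problem, best
approximations

Math Subject Classification 2020: 11J70, 11J68, 11J13, 11R16}

\section{Introduction}

Let $1,\omega_1,\ldots,\omega_{d-1}$ be a basis of a real number field
$K$ of degree $d\ge2$. By Dirichlet's theorem, for $C=1$ the inequality
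\begin{equation}\label{good}
\max_{1\le i<d}|q\omega_i-p_i|\le Cq^{-1/(d-1)}
\end{equation}
has infinitely many integer solutions with $q\ge1$. For small $C$ it has
none. If $d=2$, the regular continued fraction does two things at once.
Its convergents solve~\eqref{good}, and by Lagrange's theorem it is
eventually periodic. The search for an algorithm with these properties in
higher degrees goes back to Hermite~\cite{hermite} and
Jacobi~\cite{jacobi}.

Jacobi's algorithm was developed by Perron~\cite{perron}, who proved that
it converges. Other classical algorithms are due to Brun, Selmer and
Poincar\'e, see~\cite{schweiger}. None of them has memory: each step
depends only on the current complete quotient. Many periodic
Jacobi--Perron expansions are known~\cite{bernstein}, and every real
number field contains one~\cite{dubois}. Jacobi's question, whether all
bases of cubic fields have periodic expansions, remains open. For the
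quality of the convergents of typical real vectors we refer to
Lagarias~\cite{lagarias93} and to Broise-Alamichel and
Guivarc'h~\cite{broise}.

More is possible if the algorithm may use additional data.
Brentjes~\cite{brentjes} finds the best approximations for $d=3$ by
measuring distances in the initial coordinates. The algorithm of
Karpenkov~\cite{karpenkov} uses the conjugate vectors and is periodic for
totally real cubic vectors. There are also negative results.
Minkowski~\cite{minkowski} showed that his algorithm can be periodic only
for a short list of types of fields. Lagarias~\cite{lagarias82} found real
vectors for which, over arbitrarily long stretches, consecutive best
approximations are linearly dependent.

Our starting point is the work of Badziahin~\cite{badziahin22,badziahin23}.
He found explicit generalised continued fractions of cubic irrationals and
used them to bound effective irrationality exponents. An effective form of
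Vojta's inequality, which would make all these exponents equal to $2$, has
since been announced by OpenAI (see the account in~\cite{report}). We do
not pursue exponents here. We address the other question behind that work:
when can a continued fraction of an algebraic number have a regular
pattern and also give optimal approximations?

In this paper we answer it for all memoryless algorithms with
non-negative unimodular matrices, in all degrees. No continuity,
measurability or Markov property is assumed. Theorem~\ref{th1} shows that
a positive proportion of optimal approximations forces periodicity, and
that this happens only in quadratic and complex cubic fields.
Theorems~\ref{th2}--\ref{th4} give sharper results for the Jacobi--Perron
algorithm, including a necessary and sufficient condition for
periodicity. They do not settle Jacobi's question: we can neither verify
this condition in general nor exhibit a cubic vector that violates it.

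\section{Preliminaries and main results}

Let $\Omega$ be the set of column vectors in $\RR_{>0}^d$ whose
coordinates are linearly independent over $\QQ$.

\begin{definition}\label{def1}
A \textbf{memoryless algorithm} assigns to each $\vv\in\Omega$ a matrix
$A(\vv)\in GL_d(\ZZ)$ with non-negative entries such that
$A(\vv)^{-1}\vv\in\Omega$ and $A(\lambda\vv)=A(\vv)$ for all $\lambda>0$.
We put
$$
\vv_0:=\vv,\qquad \vv_{n+1}:=A(\vv_n)^{-1}\vv_n,\qquad
S_n:=A(\vv_0)\cdots A(\vv_{n-1}),
$$
and require the sequence $S_n$ to be unbounded. The columns of the
matrices $S_n$ are the \textbf{convergents} of $\vv$. The expansion is
\textbf{eventually periodic} if $\vv_m$ and $\vv_n$ are proportional for
some $m<n$.
\end{definition}

From now on $\vv=(1,\omega_1,\ldots,\omega_{d-1})^T$ is a basis of $K$
with positive coordinates. An integer vector $(q,p_1,\ldots,p_{d-1})$ with
$q\ge1$ is called \emph{$C$-good} if it satisfies~\eqref{good}. Let
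$G_C(Q)$ be the number of distinct $C$-good convergents with $q\le Q$. The
total number of $C$-good vectors with $q\le Q$ is $O(\log Q)$, see
Section~\ref{sec4}. A cubic field is \emph{complex} if it has a non-real
embedding.

The main result of this paper is the following.

\begin{theorem}\label{th1}
For every memoryless algorithm and every positive basis $\vv$ of $K$, the
following are equivalent:
\begin{itemize}
\item[(a)] for some $C$ one has $\limsup_{Q\to\infty}G_C(Q)/\log Q>0$;
\item[(b)] the expansion of $\vv$ is eventually periodic, and $K$ is
quadratic or complex cubic.
\end{itemize}
If they hold, then for some $C$ all but finitely many convergents are
$C$-good.
\end{theorem}

Recall that $q$ is the denominator of a \emph{best approximation} if
$\max_i\|q\omega_i\|$ is smaller than it is for every smaller positive
integer. Here $\|\cdot\|$ is the distance to the nearest integer.

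\begin{corollary}\label{cor1}
Let $K$ be a totally real cubic field or a real field of degree at least
$4$. For every memoryless algorithm and every positive basis of $K$, the
best approximations that occur as convergents have density zero in the
sequence of all best approximations.
\end{corollary}

Now let $K$ be cubic. We write $\xi',\xi''$ for the other two conjugates
of $\xi\in K$, and $\Log$ for the principal logarithm. Given a positive
basis $1,\alpha_0,\beta_0$ of $K$, the Jacobi--Perron algorithm computes
\begin{equation}\label{jpa}
a_n=\lfloor\alpha_n\rfloor,\quad b_n=\lfloor\beta_n\rfloor,\quad
\alpha_{n+1}=\frac{\beta_n-b_n}{\alpha_n-a_n},\quad
\beta_{n+1}=\frac1{\alpha_n-a_n}.
\end{equation}
It is the memoryless algorithm with
$A(\vv_n)=\left(\begin{smallmatrix}0&0&1\\1&0&a_n\\0&1&b_n\end{smallmatrix}\right)$.

\begin{theorem}\label{th2}
The Jacobi--Perron expansion of $(\alpha_0,\beta_0)$ is eventually
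periodic if and only if $\beta_n'/\beta_n''$ does not tend to $1$. More
precisely, if it is not eventually periodic, then for all $X\ge1$
$$
\#\{n:\ |\Log(\beta_n'/\beta_n'')|\ge 1/X\}\ll X\log 2X .
$$
\end{theorem}

\begin{theorem}\label{th3}
Suppose that $K$ is totally real, or that the Jacobi--Perron expansion of
$(\alpha_0,\beta_0)$ is not eventually periodic. Then for every $C$ there
is $c>0$ such that $G_C(Q)\ll(\log Q)^{1-c}$ for $Q\ge2$.
\end{theorem}

The constants in these two theorems may depend on $(\alpha_0,\beta_0)$ and
$C$. For the last result we fix a \emph{lattice} $M\subset K$, that is, a
subgroup generated by a basis. Consider an eventually periodic expansion
such that $\ZZ+\ZZ\alpha_0+\ZZ\beta_0=\lambda M$ for some $\lambda\in K$.
The set of pairs $(\alpha_n,\beta_n)$ that occur infinitely often is called
a \emph{cycle} of $M$. Its \emph{length} $L$ is the number of these pairs,
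and its \emph{unit} $\eta$ is the product of their second coordinates.

\begin{theorem}\label{th4}
Every cycle of $M$ satisfies
$$
\eta>2^{L/3}\qquad\mbox{and}\qquad \big|\log|\eta'/\eta''|\big|\ll(\log 2L)^2 .
$$
For $T\ge2$, the number of cycles of $M$ with $\eta\le e^T$ is
$O(T^{\kappa})$. Here $\kappa$ and the implied constants depend only on
$M$.
\end{theorem}

We use two deep results. The first is due to Evertse, Schlickewei and
Schmidt~\cite{ess}. The second is a standard consequence of Baker's
theory~\cite{bw}; in it $h$ is the absolute logarithmic height.

\begin{thmA}
Let $\Gamma\subset\CC^*$ be a group of finite rank and
$c_1,\ldots,c_k\in\CC^*$. The number of solutions of
$c_1g_1+\cdots+c_kg_k=1$ in $g_i\in\Gamma$ with no vanishing subsum is
bounded in terms of $k$ and the rank of $\Gamma$ only.
\end{thmA}

\begin{thmB}
Let $\Gamma\subset\CC^*$ be a finitely generated group of algebraic
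numbers. There is $\kappa>0$ such that $|\Log g|\ge(2+h(g))^{-\kappa}$ for
all $g\in\Gamma\setminus\{1\}$.
\end{thmB}

\section{Analysis of the results}

Both alternatives in Theorem~\ref{th1} occur among the cubics
$x^3-tx^2-a$ studied in~\cite{badziahin23}. For $a=1$ and $t\ge1$ the real
root $x$ generates a complex cubic field. The pair $(1/x,x)$ is fixed
by~\eqref{jpa}, with $(a_n,b_n)=(0,t)$, so its convergents are good. In
the opposite direction, suppose that the polynomial is irreducible, $a>0$
and $4t^3+27a<0$. Then the field is totally real, and
Corollary~\ref{cor1} applies to each of its positive bases.

It is classical that a \emph{periodic} expansion can give good convergents
only if its unit has a special form, see Lemma~\ref{lem4}. The new point
in Theorem~\ref{th1} is that periodicity is a conclusion. The class of
algorithms is very wide, because a map $A$ with no regularity can in effect
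store the history of the expansion in the current vector. Indeed, any
admissible sequence of steps along which the $\vv_n$ are pairwise
non-proportional is produced by some memoryless algorithm.
Proposition~\ref{prop1} shows that every such sequence has
$G_C(Q)=o(\log Q)$. Some restriction on memory is necessary, in view
of~\cite{brentjes}.

Theorem~\ref{th2} gives a simple sufficient condition for totally real
fields. If the norm of $\beta_n$ is negative for infinitely many $n$, then
the expansion is eventually periodic.

Finally, Theorem~\ref{th4} restricts the units that the Jacobi--Perron
algorithm can produce. In a fixed totally real lattice, both conjugates of
the unit of a long cycle have modulus $\eta^{-1/2+O((\log L)^2/L)}$.

\section{Good approximations and hyperplanes}\label{sec4}

Let $\xi=\xi^{(1)},\xi^{(2)},\ldots,\xi^{(d)}$ be the images of $\xi\in K$
under the embeddings of $K$ in $\CC$. Put $\omega_0=1$ and
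$M=\sum\ZZ\omega_i$. Let $e_0,\ldots,e_{d-1}$ be the dual basis with
respect to the trace form, and $M^*=\sum\ZZ e_i$. We identify $\ZZ^d$ with
$M^*$ by
$$
(q,p_1,\ldots,p_{d-1})\longleftrightarrow y=qe_0+p_1e_1+\cdots+p_{d-1}e_{d-1}.
$$
Thus $q=q(y)=\Tr y$ and $p_i=\Tr(\omega_iy)$. The coordinates of $\vv_n$
form a basis of $M$. Since $\vv=S_n\vv_n$, the columns of $S_n$ form the
dual basis of $M^*$.

Any two dual bases $(x_i)$, $(g_i)$ of $K$ satisfy
\begin{equation}\label{dual}
\sum_i x_ig_i=1,\qquad \sum_i x_ig_i^{(j)}=0\quad (2\le j\le d).
\end{equation}
Hence for $j\ge2$
\begin{equation}\label{coords}
y=q+\sum_{i\ge1}(p_i-q\omega_i)e_i,\qquad
y^{(j)}=\sum_{i\ge1}(p_i-q\omega_i)e_i^{(j)}.
\end{equation}
In the other direction,
\begin{equation}\label{coords2}
p_i-q\omega_i=\sum_{j\ge2}(\omega_i^{(j)}-\omega_i)y^{(j)} .
\end{equation}

For a lattice $\Lambda\subset K$ and $E>0$ define
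$$
P(\Lambda,E):=\{y\in\Lambda\setminus\{0\}:\ |y^{(j)}|\le E|y|^{-1/(d-1)}
\mbox{ for } 2\le j\le d\}.
$$
By~\eqref{coords}, for every $C$ there is $E$ such that all but finitely
many $C$-good vectors satisfy
\begin{equation}\label{inP}
y\in P(M^*,E),\qquad q(y)/2\le y\le 2q(y).
\end{equation}

\begin{lemma}\label{lem1}
The set $P=P(\Lambda,E)$ lies in finitely many cosets of the unit group of
$K$. Its elements satisfy $|y^{(j)}|\asymp|y|^{-1/(d-1)}$ for $j\ge2$. For
every $J\ge1$ the set
$$
\{s/y:\ s,y\in P,\ J^{-1}\le|s/y|\le J\}
$$
is finite. In particular, the number of $y\in P$ with $Y\le|y|\le JY$ is
bounded independently of $Y$.
\end{lemma}

\begin{proof}
A fixed integer multiple of $\Lambda$ consists of algebraic integers, and
$|\Nm(y)|\le E^{d-1}$ on $P$. This gives the first claim. Since
$|\Nm(y)|\gg1$ on $\Lambda\setminus\{0\}$, the upper bounds on the
conjugates imply the matching lower bounds. The quotients $s/y$ therefore
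have bounded conjugates. They also have a common denominator, because they
lie in finitely many cosets of the unit group. So there are finitely many
of them.
\end{proof}

\begin{lemma}\label{lem2}
There is $B=B(\Lambda,E)$ such that for all $x\in K^*$ and $t\in\QQ$ the
equation $\Tr(xy)=t$ has at most $B$ solutions $y\in P(\Lambda,E)$. In
particular, any $B+1$ distinct elements of $P(\Lambda,E)$ span $K$ over
$\QQ$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem1}, all conjugates of elements of $P(\Lambda,E)$ lie in a
finitely generated group $\Gamma$. Write the equation as
$$
x^{(1)}y^{(1)}+\cdots+x^{(d)}y^{(d)}-t=0,
$$
omitting the last term if $t=0$. Split the left hand side into minimal
vanishing subsums and take the one that contains $x^{(1)}y^{(1)}$. There
are at most $2^d$ possibilities for its set of indices, and it has at
least two terms.

Divide this subsum by $-x^{(1)}y^{(1)}$ and apply Theorem~A. For each set
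of indices we find that either $1/y$, or $y^{(j)}/y$ for a specified
$j\ge2$, belongs to a set whose cardinality is bounded independently of
$x$ and $t$. Since $|y^{(j)}/y|\asymp|y|^{-d/(d-1)}$, each such value
determines $|y|$ up to a bounded factor. By Lemma~\ref{lem1} this leaves a
bounded number of $y$.

The last claim follows because every rational hyperplane in $K$ is given
by an equation $\Tr(xy)=0$.
\end{proof}

\section{Good convergents force periodicity}\label{sec5}

Let $\cC_n\subset M^*$ be the set of non-negative integer combinations of
the columns of $S_n$. We call these columns the \emph{generators} of
$\cC_n$. As the matrices $A(\vv_n)$ are non-negative,
$$
\cC_0\supset\cC_1\supset\cC_2\supset\cdots,\qquad q(y)\ge0\ \mbox{ for all } y\in\cC_0 .
$$
Let $g$ be a generator of $\cC_n$ and $x$ the corresponding coordinate of
$\vv_n$. For $s\in\cC_n$, the coefficient of $g$ in $s$ is the
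non-negative integer $\Tr(xs)$.

The idea is to trap one of the cones $\cC_n$ between two cones which, after
rescaling, belong to a finite list. Later good convergents provide the inner cone.
Linear forms dual to earlier good convergents provide the outer one.

Fix $C$, take $E$ as in~\eqref{inP}, and let $B=B(M^*,E)$. In this section
a \emph{good convergent} is a $C$-good convergent that
satisfies~\eqref{inP}. Fix also $J>1$. Let $W_i$ be the set of good
convergents with $J^i\le q<J^{i+1}$, and call $i$ \emph{rich} if
$\#W_i>B$. For rich $i$ the set $W_i$ spans $K$, by Lemma~\ref{lem2}.

For rich $i$ let $n_i$ be the least $n$ such that some generator of
$\cC_n$ lies in $W_i$. Let $y_i$ be such a generator, and $x_i$ the
corresponding coordinate of $\vv_{n_i}$. Every element of $W_i$ is a
generator of some $\cC_n$ with $n\ge n_i$, so
\begin{equation}\label{inside}
W_i\subset\cC_{n_i}.
\end{equation}

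\begin{lemma}\label{lem3}
There is a finite set $F\subset K^*$ such that $x_iy_i\in F$ for all rich
$i$. There is also an integer $k$ such that for any set $I$ of $k$ rich
indices, the elements $x_i$, $i\in I$, span $K$.
\end{lemma}

\begin{proof}
Let $s\in W_i$. By~\eqref{inside}, $s$ is a non-negative combination of
the generators of $\cC_{n_i}$, in which $y_i$ has coefficient
$\Tr(x_is)$. All generators have $q\ge0$. Therefore
$$
0\le\Tr\big((x_iy_i)(s/y_i)\big)=\Tr(x_is)\le q(s)/q(y_i)\le J .
$$
The quotients $s/y_i$ span $K$, and by Lemma~\ref{lem1} they belong to a
finite set that does not depend on $i$. The traces are integers. Hence
there are finitely many possibilities for $x_iy_i$.

Together with Lemma~\ref{lem1} this gives, for $j\ge2$,
$$
|x_i^{(j)}|\ll|y_i^{(j)}|^{-1}\ll y_i^{1/(d-1)}\ll x_i^{-1/(d-1)} .
$$
So all the $x_i$ lie in one set $P(M,E')$. The $y_i$ are distinct, so each
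value is taken by at most $\#F$ of the $x_i$. By Lemma~\ref{lem2} we may
take $k=\#F\cdot B(M,E')+1$.
\end{proof}

\begin{proposition}\label{prop1}
If $\limsup G_C(Q)/\log Q>0$, then $\vv_m$ and $\vv_n$ are proportional
for some $m<n$.
\end{proposition}

\begin{proof}
Let the upper limit exceed $\theta>0$, and choose $J$ with
$B/\log J<\theta/2$. The indices that are not rich contribute at most
$\frac\theta2\log Q+O(1)$ to $G_C(Q)$. By Lemma~\ref{lem1} the numbers
$\#W_i$ are bounded. Hence the rich indices have positive upper density.

Take $k$ from Lemma~\ref{lem3}. For a sufficiently large integer $\ell$,
infinitely many of the intervals $[r\ell,(r+1)\ell)$ contain a set $I$ of
$k$ rich indices. Fix such a set. Choose $i^*\in I$ for which $n_{i^*}$ is
largest, and write $n=n_{i^*}$, $y=y_{i^*}$.

For $i\in I$ and $s\in W_{i^*}$ we have $x_is=(x_iy_i)(s/y_i)$, and
$q(s)/q(y_i)$ lies between $J^{-\ell}$ and $J^{\ell}$. By
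Lemmata~\ref{lem1} and~\ref{lem3}, all these products $x_is$ belong to a
finite set $F_1$ that does not depend on $I$. In particular $x_iy\in F_1$.

Let $g$ be any generator of $\cC_n$. The set $W_{i^*}\subset\cC_n$ spans
$K$, so $g$ has a non-zero coefficient in some $s\in W_{i^*}$. Then both
$g$ and $s-g$ lie in $\cC_n$, and hence in $\cC_{n_i}$ for every $i\in I$.
It follows that
$$
0\le\Tr\big((x_iy)(g/y)\big)=\Tr(x_ig)\le\Tr(x_is)\le\max_{f\in F_1}\Tr f
\qquad(i\in I).
$$
The elements $x_iy\in F_1$ span $K$, and the traces are integers. So $g/y$
belongs to a finite set that does not depend on $I$.

Thus, up to a scalar factor, the ordered basis of generators of $\cC_n$
belongs to a fixed finite set. The same is then true of its dual basis
$\vv_n$. As $r\to\infty$ we have $q(y)\to\infty$, and therefore
$n\to\infty$. So two of the vectors $\vv_n$ obtained in this way, with
different indices, are proportional.
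\end{proof}

The next lemma is classical in substance, compare~\cite{minkowski}. The
argument on conjugates of equal modulus is that of Smyth~\cite{smyth}.

\begin{lemma}\label{lem4}
Suppose that the expansion of $\vv$ is eventually periodic. If $K$ is
quadratic or complex cubic, then for some $C$ all but finitely many
convergents are $C$-good, and $G_C(Q)\gg\log Q$ for large $Q$. For any
other field and any $C$, there are only finitely many $C$-good
convergents.
\end{lemma}

\begin{proof}
Let $\vv_m=\eta\vv_{m+L}$ with $L\ge1$. Then $\eta M=M$, so $\eta$ is a
positive unit. The algorithm has no memory, so $\vv_{n+L}=\eta^{-1}\vv_n$
for all $n\ge m$. Hence all but finitely many convergents have the form
$g\eta^r$, where $r\ge0$ and $g$ runs over a finite set, and all these
elements are convergents. The sum of the coordinates of $\vv_n$ does not
increase, so $\eta\ge1$. As $S_n$ is unbounded, $\eta>1$. Put
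$\rho=\eta^{-1/(d-1)}$.

If $K$ is quadratic or complex cubic, then $|\eta^{(j)}|=\rho$ for
$j\ge2$. So $q(g\eta^r)=g\eta^r+o(1)$, which shows that $g>0$. The first
claim now follows from~\eqref{coords2}.

Conversely, suppose that infinitely many convergents are $C$-good. Then
$g\eta^r\in P(M^*,E)$ for a fixed $g$ and infinitely many $r$. This gives
$|\eta^{(j)}|\le\rho$ for $j\ge2$, with equality throughout because $\eta$
is a unit. In particular $\eta^{(j)}\ne\eta$ for $j\ge2$, so $\eta$ has
degree $d$.

Let $\xi=\eta^{(2)}$, and assume that $\eta$ has a conjugate
$\zeta\notin\{\eta,\xi,\bar\xi\}$. Apply an automorphism of
$\overline{\QQ}$ that sends $\xi$ to $\eta$ to the relation
$\xi\bar\xi=\zeta\bar\zeta$. The left hand side gets modulus at least
$\eta\rho$, and the right hand side gets modulus $\rho^2$. This is
impossible. So the conjugates of $\eta$ are $\eta,\xi,\bar\xi$, and $K$ is
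quadratic or complex cubic.
\end{proof}

Theorem~\ref{th1} follows from Proposition~\ref{prop1} and
Lemma~\ref{lem4}.

\begin{proof}[Proof of Corollary~\ref{cor1}]
Let $q_1<q_2<\cdots$ be the denominators of the best approximations, and
$\zeta_k=\max_i\|q_k\omega_i\|$. Minkowski's linear forms theorem gives
$\zeta_k\le q_{k+1}^{-1/(d-1)}$. So every best approximation is $1$-good.
By~\eqref{coords}, the corresponding element $y$ of $M^*$ satisfies
$1\ll|\Nm(y)|\ll q_k\zeta_k^{d-1}$. Hence $q_{k+1}\ll q_k$ and
$\log q_k\ll k$. By Theorem~\ref{th1}, at most $G_1(q_k)=o(k)$ of the
first $k$ best approximations are convergents.
\end{proof}

\section{Counting reduced bases of a cubic lattice}\label{sec6}

From now on $K$ is cubic. In this section the implied constants depend
only on the lattice $M$. Let $\Delta$ be the square root of the absolute
value of its discriminant, and let $U$ be the group of positive $\epsilon$
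with $\epsilon M=M$. It has finite index in the unit group.

\begin{definition}
A basis $(w,x,u)$ of $M$ with dual basis $(y_-,y,y_+)$ is
\textbf{reduced} if $0<w<u$, $0<x<u$ and $0<y_-<y<y_+$.
\end{definition}

For the algorithm~\eqref{jpa} put $w_0=1$ and $w_n=w_{n-1}/\beta_n$. Then
$\vv_n=(w_n,\alpha_nw_n,w_{n-1})^T$ for $n\ge1$. Its dual basis is
$(y_n,y_{n+1},y_{n+2})$, where $y_n$ now denotes the $n$th convergent and
\begin{equation}\label{rec}
y_{n+3}=y_n+a_ny_{n+1}+b_ny_{n+2}.
\end{equation}
For $n\ge1$ we have $0<\alpha_n<\beta_n$ and $\beta_n>1$. By Perron's
theorem~\cite{perron} the convergents satisfy
$(p_1/q,p_2/q)\to(\alpha_0,\beta_0)$. So~\eqref{coords} gives
$y_n/q(y_n)\to1$, and $y_n>0$ for large $n$. By~\eqref{rec} there is $n_0$
such that
\begin{equation}\label{eventually}
\vv_n\mbox{ is reduced}\quad\mbox{and}\quad y_{n+3}>2y_n\qquad(n\ge n_0).
\end{equation}

\begin{lemma}\label{lem5}
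A reduced basis is determined by $u$ and $w$. It satisfies $yu<1$ and
$|u'w''-u''w'|=\Delta y$.
\end{lemma}

\begin{proof}
Any other basis $(w,\tilde x,u)$ has $\tilde x=\pm x+iw+ju$ with
$i,j\in\ZZ$. Suppose that it is reduced. Its middle dual element is
$\pm y$, so the sign is $+$. Its first dual element is $y_--iy\in(0,y)$,
so $i=0$. Then $\tilde x\in(0,u)$ gives $j=0$. Next, $yu<y_+u<1$
by~\eqref{dual}. The last identity is Cramer's rule.
\end{proof}

For $\xi\in K^*$ put $\sigma(\xi)=\xi'/\xi''$. This number is real or has
modulus one, and it equals $1$ only for rational $\xi$. For a non-zero
$\tau$ that is real or has modulus one, put
$\varphi(\tau)=|\tau-1|/|\tau|^{1/2}$. Then
\begin{equation}\label{logphi}
|\Log\tau|\le2\varphi(\tau).
\end{equation}
Indeed, for $\tau=e^t$, $-e^t$ and $e^{it}$ the value of $\varphi(\tau)$
is $2|\sinh(t/2)|$, $2\cosh(t/2)$ and $2|\sin(t/2)|$ respectively.

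We define the \emph{angle} of a reduced basis by
\begin{equation}\label{angle}
\delta:=\varphi(\sigma(u/w))=\frac{|u'w''-u''w'|}{|u'u''w'w''|^{1/2}}
=\frac{\Delta\,(y^2uw)^{1/2}}{|\Nm(u)\Nm(w)|^{1/2}} .
\end{equation}
Since $y^2uw<1$, we have $0<\delta\ll1$.

\begin{proposition}\label{prop2}
For $X\ge1$ there are, up to proportionality, $O(X\log2X)$ reduced bases
of $M$ with $\delta\ge1/X$.
\end{proposition}

\begin{proof}
Let $z$ be one of $u,w$ with the smaller value of $|z'z''|$, and write the
other one as $\xi z$. By Lemma~\ref{lem5} it suffices to count the pairs
$(z,\xi)$, with $z$ taken modulo $U$.

Put $N=|\Nm(z)|$, and let $H\ge1$ be the power of two with $H\le u/z<2H$.
Then $0<\xi<2H$. Lemma~\ref{lem5} gives
$$
|\xi'-\xi''|=\frac{\Delta yz}{N}<\frac{\Delta}{NH},\qquad
1\le|\xi'\xi''|^{1/2}=\frac{|\xi'-\xi''|}{\delta}\le\frac{\Delta X}{NH}.
$$
In particular $NH\le\Delta X$. Moreover, $\xi$ and $1$ are points of the
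lattice $z^{-1}M$ in the symmetric convex body
$$
\Big\{\zeta\in K\otimes\RR:\ |\zeta|\le2H,\quad
|\zeta'-\zeta''|\le\frac{\Delta}{NH},\quad
|\zeta'+\zeta''|\le\frac{3\Delta X}{NH}\Big\}.
$$
This body has volume $\ll X/(N^2H)$, and the lattice has covolume
$\asymp1/N$.

If the body contains three linearly independent lattice points, then the
number of its lattice points is at most a constant times the ratio of
these two quantities. So it is $\ll X/(NH)$. Otherwise they all lie in one
rational plane that contains $1$. As $1,\xi$ are part of a basis of
$z^{-1}M$, they form a basis of the intersection of $z^{-1}M$ with that
plane. So $\xi$ lies in one of two classes modulo $\ZZ$, and there are at
most $4H$ choices for it.

Modulo $U$, there are $O(Y)$ elements $z\in M$ with $0<|\Nm(z)|\le Y$, and
all of them have $|\Nm(z)|\gg1$. Hence the total number of pairs is
$$
\ll\sum_{H=2^j\ll X}\ \sum_{z:\,N\le\Delta X/H}\Big(\frac X{NH}+H\Big)
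\ll\sum_{H=2^j\ll X}\Big(\frac XH\log2X+X\Big)\ll X\log2X. \qedhere
$$
\end{proof}

Consider any $R$ pairwise non-proportional reduced bases of $M$. By
Proposition~\ref{prop2}, the $j$th largest of their angles is
$\ll(\log2j)/j$. Summing over these bases, we get
\begin{equation}\label{sums}
\sum\delta\ll(\log2R)^2,\qquad \sum\delta^{1/2}\ll(R\log2R)^{1/2}.
\end{equation}

The angle also controls the conjugates of the convergents.

\begin{lemma}\label{lem6}
Every reduced basis satisfies $|\Log(-\sigma(yw))|\ll\delta^{1/2}$.
\end{lemma}

\begin{proof}
Each of the positive numbers $z=yu$ and $z=yw$ has trace zero. So
$$
\varphi(-\sigma(z))=\frac{|z'+z''|}{|z'z''|^{1/2}}=\frac{z^{3/2}}{|\Nm(z)|^{1/2}} .
$$
By~\eqref{angle}, the product of these two values is
$y^2uw\,\delta/(\Delta|\Nm(y)|)\ll\delta$. So one of them is
$\ll\delta^{1/2}$. It remains to apply~\eqref{logphi} and the bound
$|\Log\sigma(u/w)|\le2\delta\ll\delta^{1/2}$.
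\end{proof}

\section{Proofs of the results on the Jacobi--Perron algorithm}

For $n\ge n_0$ let $\delta_n$ be the angle of $\vv_n$. By~\eqref{logphi},
\begin{equation}\label{step}
|\Log\sigma(\beta_n)|\le2\delta_n .
\end{equation}
We will often use the inequality
$|\Log(\tau_1\tau_2)|\le|\Log\tau_1|+|\Log\tau_2|$.

\begin{proof}[Proof of Theorem~\ref{th2}]
Each $\beta_n$ is irrational, so $\sigma(\beta_n)\ne1$. If the expansion
is eventually periodic, then $\sigma(\beta_n)$ takes finitely many values
and does not tend to $1$. Otherwise the reduced bases $\vv_n$, $n\ge n_0$,
are pairwise non-proportional. The stated bound then follows
from~\eqref{step} and Proposition~\ref{prop2}, and it implies that
$\sigma(\beta_n)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
If $K$ is totally real and the expansion is eventually periodic, then
$G_C(Q)$ is bounded by Lemma~\ref{lem4}. So assume that it is not
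eventually periodic.

Put $T=\log Q$, which we may take to be large. Let $m_1<\cdots<m_R$ be the
indices $m>n_0$ for which $y_m$ is $C$-good, satisfies~\eqref{inP} and has
$q(y_m)\le Q$. Then $G_C(Q)=R+O(1)$, and $R\le m_R\ll T$
by~\eqref{eventually}. We may assume that $R\ge2$. Put
$\lambda_i=y_{m_{i+1}}/y_{m_i}>1$.

For $n_0<m<n$ we have
$$
\frac{y_n}{y_m}=\frac{y_nw_{n-1}}{y_mw_{m-1}}\,\beta_m\cdots\beta_{n-1}.
$$
By Lemma~\ref{lem6} and~\eqref{step},
$$
|\Log\sigma(y_n/y_m)|\ll\delta_{m-1}^{1/2}+\delta_{n-1}^{1/2}+\delta_m+\cdots+\delta_{n-1}.
$$
Adding these bounds and using~\eqref{sums}, we obtain
\begin{equation}\label{upper}
\sum_{i<R}|\Log\sigma(\lambda_i)|\ll R^{1/2}(\log T)^2 .
\end{equation}

We now bound the same sum from below. Distinct positive primitive elements
of $M^*$ have an irrational ratio, so $\sigma(\lambda_i)\ne1$. By
Lemma~\ref{lem1} the $\lambda_i$ lie in finitely many cosets of the unit
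group, and $|\lambda_i'|,|\lambda_i''|\ll1$. Hence the numbers
$\sigma(\lambda_i)$ lie in a fixed finitely generated group, and
$$
\sum_{i<R}\big(2+h(\sigma(\lambda_i))\big)\ll\sum_{i<R}(1+\log\lambda_i)\ll T .
$$
Theorem~B and the convexity of $t\mapsto t^{-\kappa}$ show that the left
hand side of~\eqref{upper} is $\gg R(R/T)^{\kappa}$. Therefore
$R^{\kappa+1/2}\ll T^\kappa(\log T)^2$. This proves the theorem for any
$c<1/(2\kappa+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
Multiplying a basis by a positive element of $K$ changes neither its angle
nor the property of being reduced. So by~\eqref{eventually} each pair in a
cycle corresponds to a reduced basis of $M$, and different pairs correspond
to non-proportional bases.

For large $n$ we have $y_{n+L}=\eta y_n$, and~\eqref{eventually} gives
$\eta^3>2^L$. By~\eqref{step} and~\eqref{sums},
$$
\big|\log|\eta'/\eta''|\big|\le|\Log\sigma(\eta)|\le2\sum\delta\ll(\log2L)^2,
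$$
where the sum is taken over the cycle. This proves the first claim.

Now take $R$ different cycles with $\eta\le e^T$. They are disjoint, and
each has length $L\ll T$. Since $|\eta'\eta''|=1/\eta$, the first claim
gives $h(\sigma(\eta))\ll T$. The unit $\eta>1$ is irrational, so
$\sigma(\eta)\neq1$. By Theorem~B, applied to the group $\sigma(U)$, we
have $|\Log\sigma(\eta)|\gg T^{-\kappa_0}$ for some $\kappa_0=\kappa_0(M)$.
Applying~\eqref{sums} to the union of the cycles, we get
$$
RT^{-\kappa_0}\ll(\log 2RT)^2 .
$$
Hence $R\ll T^{\kappa_0+1}$.
\end{proof}

\end{document}
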